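\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Dz}{\mathcal D_0^{1,2}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}

\begin{document}

\title[A short proof of Hopf bifurcation]{A Short Proof of Hopf Bifurcation\\ for a Spring-Mounted Body in a Viscous Stream}
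\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Galdi and Gazzola proved that a rigid body, held by an undamped spring in a three-dimensional Navier--Stokes stream, undergoes a Hopf bifurcation when the linearized problem satisfies the usual spectral conditions. Their result holds however the frequency of the motion is related to the natural frequencies of the spring. We give a short proof of it, under the same hypotheses and in the same spaces, including analyticity, local uniqueness and parity of the branch. The spring is treated as a perturbation of finite rank, so that no analysis of resonance is needed. The time-periodic linear theory then follows from one coercivity inequality, one compactness lemma and Parseval's identity.

\smallskip
\noindent{\bf Keywords.} Navier--Stokes equations, fluid-solid interaction, exterior domain, Hopf bifurcation.

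\noindent{\bf Primary AMS code.} 76D05, 74F10, 35B32, 35B10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A steady current can make an elastically supported body vibrate. Cables, chimneys and bridge decks all show this behavior, and the situation of greatest practical concern is the one in which the wake oscillates at a natural frequency of the support. The standard model, a rigid body attached to a linear spring in a Navier--Stokes liquid, has a large engineering literature, surveyed in \cite{Bl,WG}.

Rigorous results are more recent. For a three-dimensional body in an unbounded stream, Bonheure, Galdi and Gazzola studied the equilibria, their stability and their steady bifurcations in \cite{BGG1}. Motions driven by periodic data were constructed in \cite{BG} and, for a channel, in \cite{MM}. Self-excited oscillations present a difficulty which is already there when the body is fixed: zero lies in the essential spectrum of the linearization, so the classical Hopf theorem \cite{CR2} does not apply. For a fixed body this was overcome by Babenko \cite{Ba}, Sazonov \cite{Sa} and Galdi \cite{Ga15,Ga16}. Galdi's method places the time average of the solution and its oscillating part in different spaces.

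With that method, Bonheure, Galdi and Gazzola obtained a Hopf theorem for the spring-mounted body \cite[Theorem 12]{BGG}. Suppose that the steady linearization is injective, and that a simple eigenvalue crosses the imaginary axis transversally at a point $\ii\zeta_0$ whose higher multiples are not eigenvalues. Then an analytic branch of periodic motions leaves the equilibrium. It is locally unique, and frequency and Reynolds number are even functions along it. Nothing is assumed about the position of $\zeta_0$ relative to the natural frequencies.

The purpose of this article is to prove that theorem more simply; see Theorem \ref{th:main}. The proof in \cite{BGG}, the only one we know of, keeps the spring in the principal part of the linearization. It therefore has to show that the coupled Oseen--oscillator system is solvable at every frequency, including the resonant ones. This is done once for the resolvent problem, by a chain of energy estimates, and again for the periodic problem. The second step uses auxiliary boundary-value problems, a matrix of hydrodynamic forces for each harmonic, a lifting of boundary data and the periodic Oseen theory of \cite{GK}. Two compactness arguments then give the Fredholm property. The steady theory is taken from \cite{BGG1}, and the conclusion from the abstract theorem of \cite{Ga15}.

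Our argument rests on three observations.
\begin{itemize}
\item[(1)] \emph{The spring has finite rank.} It cannot affect a Fredholm index, so we move it out of the principal part. What remains is the Oseen operator of a free body. At every nonzero frequency it is inverted by the Lax--Milgram lemma, and the natural frequencies never appear.
\item[(2)] \emph{The periodic operator needs no theory of its own.} It is diagonal with respect to Fourier series in time, and at high frequency the perturbation is small. Parseval's identity thus gives its inverse. We need neither its adjoint nor any compactness in time.
\item[(3)] \emph{The equation is exactly quadratic.} On a single Banach space it reads $L(\zeta,\mu)U+\lambda N(U,U)=0$, with $N$ bounded and bilinear. Existence follows from the implicit function theorem, and uniqueness from one inequality.
\end{itemize}
No result of \cite{BGG,BGG1,GK} and no bifurcation theorem is used. Besides textbook functional analysis and basic properties of Sobolev spaces of solenoidal fields, we quote only the $L^2$ regularity of the steady Stokes problem.

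Several ingredients are borrowed. The splitting into average and oscillation is from \cite{Ga15,Ga16}. The spaces, and the localization argument in Lemma \ref{lem:prod}, follow \cite{BGG}. Lemma \ref{lem:oseen} goes back to Galdi \cite{Ga07}. The Stokes operator of a free body is standard \cite{TT}, and perturbative splittings of fluid-structure operators are familiar in bounded domains; see for instance \cite{Ca}. Passing from resolvent bounds to periodic solutions by Fourier series is classical \cite{AB}; for a Hopf theorem in Hilbert space without compactness assumptions, see Kawanago \cite{Ka}. Finally, rescaling by the amplitude, which is also done in \cite{BGG}, and proving uniqueness by an a priori bound are devices of Crandall and Rabinowitz \cite{CR1,CR2}.

As in \cite{BGG}, the spectral conditions are hypotheses, and we do not verify them for a particular body. We also obtain a necessary condition for bifurcation, Theorem \ref{th:nec}. Its statement differs slightly from the one in \cite{BGG}, for the reason given in Remark \ref{rem:nec}.

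The plan is the following. Section \ref{sec:form} presents the equations and Section \ref{sec:spaces} the function spaces. Section \ref{sec:lin} treats the steady, resolvent and periodic linear problems, in that order. The bifurcation theorems are stated and proved in Section \ref{sec:bif}. The Appendix contains a proof of Lemma \ref{lem:oseen}.

\section{Formulation of the Problem}\label{sec:form}

The body occupies the closure $\Omega_0$ of a bounded domain of class $C^2$, and the liquid fills the exterior domain $\Omega=\R^3\setminus\Omega_0$. The body translates without rotating. In a frame attached to it, and in dimensionless variables, the velocity $u$, the pressure $p$ and the displacement $\chi$ satisfy \cite[Section 2]{BGG}
\begin{equation}\label{eq:full}
\begin{gathered}
\partial_tu-\Delta u+\nabla p=\lambda\,[\partial_1u+(\dot\chi-u)\cdot\nabla u],\qquad \Div u=0\quad\text{in }\Omega,\\
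u=\dot\chi+e_1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty,\\
\ddot\chi+\mathbb A\chi+\varpi\int_{\partial\Omega}\mathbb T(u,p)\,n=0 .
\end{gathered}
\end{equation}
Here $\lambda>0$ is the Reynolds number, $\varpi>0$ is a mass ratio, and $\mathbb A$ is the symmetric positive definite stiffness matrix. The stress tensor is $\mathbb T(u,p)=2\mathbb D(u)-p\,\mathbb I$, where $\mathbb D(u)$ is the symmetric part of $\nabla u$, and the unit normal $n$ points out of $\Omega$.

If a field $a$ is constant on $\partial\Omega$, we call that constant $\hat a$ and put
\[
B(a,b):=(a-\hat a)\cdot\nabla b .
\]
The right-hand side of the first equation in \eqref{eq:full} is then $-\lambda B(u,u)$.

Fix $\lambda_o>0$ and an equilibrium $(u_0,p_0,\chi_0)$, that is, a time-independent solution of \eqref{eq:full} with $\lambda=\lambda_o$, such that
\begin{equation}\label{eq:u0}
u_0\in L^4(\Omega),\qquad \nabla u_0\in W^{1,2}(\Omega).
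\end{equation}
The class of equilibria considered in \cite{BGG} is contained in \eqref{eq:u0}. Note that $u_0\in W^{1,4}(\Omega)\subset L^\infty(\Omega)$.

From now on $\lambda=\lambda_o+\mu$. Let $(u_\mu,p_\mu,\chi_\mu)$ be the branch of equilibria through the given one, which will be constructed in Lemma \ref{lem:steady}. Since $\hat u_\mu=e_1$, the linearization of $B(u,u)$ at $u_\mu$ is
\begin{equation}\label{eq:M}
M_\mu w:=B(u_\mu,w)+B(w,u_\mu)=-\partial_1w+u_\mu\cdot\nabla w+(w-\hat w)\cdot\nabla u_\mu .
\end{equation}
We look for solutions that are $2\pi$-periodic in $\tau=\zeta t$, with $\zeta>0$ unknown. Denote by $\overline f$ the average of $f$ over a period, and let $f^\sharp=f-\overline f$. Write
\[
u=u_\mu+v+w,\qquad p=p_\mu+r+q,\qquad \chi=\chi_\mu+\eta+\xi,
\]
where $v,r,\eta$ do not depend on $\tau$ and $w,q,\xi$ have zero average. Then \eqref{eq:full} is equivalent to the pair of systems
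\begin{equation}\label{eq:mean}
\begin{gathered}
-\Delta v+\nabla r+\lambda M_\mu v+\lambda\,\overline{B(v+w,v+w)}=0,\qquad\Div v=0\quad\text{in }\Omega,\\
v=0\ \text{ on }\partial\Omega,\qquad \mathbb A\eta+\varpi\int_{\partial\Omega}\mathbb T(v,r)\,n=0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:osc}
\begin{gathered}
\zeta\partial_\tau w-\Delta w+\nabla q+\lambda M_\mu w+\lambda\,B(v+w,v+w)^\sharp=0,\qquad\Div w=0\quad\text{in }\Omega,\\
w=\hat w\ \text{ on }\partial\Omega,\qquad
\zeta\partial_\tau\hat w+\mathbb A\xi+\varpi\int_{\partial\Omega}\mathbb T(w,q)\,n=0,\qquad \zeta\partial_\tau\xi=\hat w .
\end{gathered}
\end{equation}
Decay at infinity will be built into the spaces. The last equation in \eqref{eq:mean} just determines $\eta$, and the pressures will be removed by projection. The unknowns are therefore $(v,w,\xi,\zeta,\mu)$, and a solution is \emph{nontrivial} if $(v,w,\xi)\ne0$.

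\section{Functional Setting}\label{sec:spaces}

We write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms of $L^q(\Omega)$ and $W^{m,q}(\Omega)$, adding a subscript for other domains, and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. For large $R$ we set $\Omega_R=\Omega\cap\{|x|<R\}$. The subscript $\C$ denotes complexification; scalar products are then extended sesquilinearly.

We use the analytic implicit function theorem in the following form \cite[Chapters 4 and 8]{Ze}. If an analytic map $G(\varepsilon,x)$ between Banach spaces vanishes at $(0,x_0)$ and $D_xG(0,x_0)$ is bijective, then its zeros near $(0,x_0)$ form the graph of an analytic map $\varepsilon\mapsto x(\varepsilon)$.

\subsection{Spaces for the Average}
Let $\cC$ be the set of solenoidal fields in $C_0^\infty(\R^3)$ that are constant near $\Omega_0$, and $\cC_0$ the subset of those vanishing near $\Omega_0$. Let $\Dz\subset L^6(\Omega)$ be the completion of $\cC_0$ in the norm $\|\nabla\cdot\|_2$, and put
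\[
|f|_{-1,2}:=\sup\{|(f,\varphi)|:\ \varphi\in\cC_0,\ \|\nabla\varphi\|_2\le1\}.
\]
We use the Banach spaces
\begin{align*}
X&:=\{v\in\Dz:\ |\partial_1v|_{-1,2}<\infty\}, & \|v\|_X&:=\|\nabla v\|_2+|\partial_1v|_{-1,2},\\
X^2&:=\{v\in X:\ D^2v\in L^2(\Omega)\}, & \|v\|_{X^2}&:=\|v\|_X+\|D^2v\|_2,\\
Y&:=\{f\in L^2(\Omega):\ |f|_{-1,2}<\infty\}, & \|f\|_Y&:=\|f\|_2+|f|_{-1,2}.
\end{align*}
Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the closure of $\cC_0$. Its kernel consists of the gradients in $L^2(\Omega)$. Since $|Pf|_{-1,2}=|f|_{-1,2}$, the space $\cY:=PY$ is closed in $Y$.

The regularity theorem for the exterior Stokes problem \cite[Theorems IV.5.1 and V.5.3]{Ga11} is needed in this form:
\begin{itemize}
\item[(S)] \emph{If $v\in\Dz$, $f\in L^2(\Omega)$ and $(\nabla v,\nabla\varphi)=(f,\varphi)$ for all $\varphi\in\cC_0$, then $D^2v\in L^2(\Omega)$.}
\end{itemize}
The next lemma concerns a fixed body and is known \cite{Ga07}. We prove it in the Appendix.

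\begin{lem}\label{lem:oseen}
The space $X$ embeds continuously in $L^4(\Omega)$, and $v\mapsto P(-\Delta v-\lambda_o\partial_1v)$ is an isomorphism of $X^2$ onto $\cY$.
\end{lem}

\subsection{Spaces for the Oscillation}
For $f\in L^2(\Omega)$ and $a\in\R^3$, let $[f,a]$ be the field equal to $f$ in $\Omega$ and to $a$ in $\Omega_0$. These fields form a Hilbert space with scalar product
\[
\langle[f,a],[g,b]\rangle:=(f,g)+\varpi^{-1}a\cdot b .
\]
Let $\cH$ be the closure of $\cC$ in this space and $\sP$ the orthogonal projection onto $\cH$. Testing first with $\cC_0$, and then with $\cC$ and integrating by parts, we find
\begin{equation}\label{eq:ker}
\sP[f,a]=0\quad\Longleftrightarrow\quad f+\nabla q=0\ \text{ and }\ a-\varpi\int_{\partial\Omega}q\,n=0\ \text{ for some }q .
\end{equation}

Let $\cV$ be the space of solenoidal fields in $W^{1,2}(\R^3)$ that are constant on $\Omega_0$. Each of them is the sum of an element of $\cC$ and a solenoidal field in $W^{1,2}_0(\Omega)$, and the latter is a $W^{1,2}$-limit of elements of $\cC_0$ \cite[Section III.4]{Ga11}. Hence $\cC$ is dense in $\cV$, the space $\cV$ is dense in $\cH$, and (S) also holds for $v\in\cV$.

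Let $Z:=\{w\in\cV:\ D^2w\in L^2(\Omega)\}$, with the norm $\|\cdot\|_{2,2}$. Define the bounded operator $S:Z\to\cH$ by
\[
Sw:=\sP\Big[-\Delta w,\ 2\varpi\int_{\partial\Omega}\mathbb D(w)\,n\Big].
\]
Integration by parts gives
\begin{equation}\label{eq:S}
\langle Sw,\varphi\rangle=2(\mathbb D(w),\mathbb D(\varphi))=(\nabla w,\nabla\varphi),\qquad w\in Z,\ \varphi\in\cV .
\end{equation}

The pair $W=(w,\xi)$ takes values in the Hilbert spaces $\sD:=Z\times\R^3\subset\sH:=\cH\times\R^3$. With $\tau$ ranging over $\R/2\pi\mathbb Z$, we set
\[
\sH_\sharp:=\{G\in L^2(\sH):\ \overline G=0\},\qquad
\sD_\sharp:=\{W\in L^2(\sD)\cap W^{1,2}(\sH):\ \overline W=0\},
\]
with their natural norms. In the notation of \cite{BGG}, $Z=Z^{2,2}$ and $\sD_\sharp=\mathsf W^2_\sharp\times W^1_\sharp$.

For a trigonometric polynomial $W$, \eqref{eq:S} shows that the derivative of $\|w\|_\cH^2+\|\nabla w\|_2^2$ is $2\langle w+Sw,\partial_\tau w\rangle$. By integration and density,
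\begin{equation}\label{eq:sup}
\sup_\tau\big(\|w(\tau)\|_{1,2}+|\hat w(\tau)|\big)\le C\|W\|_{\sD_\sharp},\qquad W\in\sD_\sharp .
\end{equation}

\subsection{The Convective Terms}
One lemma serves for both the average and the oscillation.

\begin{lem}\label{lem:prod}
The spaces $X^2$ and $Z$ embed continuously in $W^{1,4}(\Omega)$. For solenoidal $a,b\in W^{1,4}(\Omega)$,
\begin{equation}\label{eq:prod}
\|a\cdot\nabla b\|_Y\le C\|a\|_4\|b\|_{1,4}.
\end{equation}
Moreover, $Kw:=u_0\cdot\nabla w+w\cdot\nabla u_0$ is compact from $X^2$ to $Y$ and from $Z$ to $Y$.
\end{lem}

\begin{proof}
The embeddings follow from Lemma \ref{lem:oseen} and $W^{1,2}(\Omega)\subset L^4(\Omega)$. For $\varphi\in\cC_0$ we have $(a\cdot\nabla b,\varphi)=-(a\cdot\nabla\varphi,b)$, and so
\[
\|a\cdot\nabla b\|_Y\le\big\||a|\,|\nabla b|\big\|_2+\big\||a|\,|b|\big\|_2 .
\]
H\"older's inequality gives \eqref{eq:prod}. Applied separately on $\Omega_R$ and on its complement, it gives
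\[
\|Kw\|_Y\le C\|u_0\|_{1,4}\|w\|_{1,4,\Omega_R}+C\|u_0\|_{1,4,\Omega\setminus\Omega_R}\|w\|_{1,4},
\]
with $C$ independent of $R$. A bounded sequence in $X^2$ or $Z$ is bounded in every $W^{2,2}(\Omega_R)$. By Rellich's theorem, a subsequence converges in every $W^{1,4}(\Omega_R)$. Since $\|u_0\|_{1,4,\Omega\setminus\Omega_R}\to0$ as $R\to\infty$, the image of this subsequence under $K$ is Cauchy in $Y$.
\end{proof}

\section{Analysis of the Linearized Operators}\label{sec:lin}

The linear parts of \eqref{eq:mean} and \eqref{eq:osc} define the bounded operators
\begin{align*}
\sL_1(\mu)&:X^2\to\cY, & \sL_1(\mu)v&:=P(-\Delta v+\lambda M_\mu v),\\
\sL_2(\mu)&:\sD\to\sH, & \sL_2(\mu)(w,\xi)&:=\big(Sw+\sP[\lambda M_\mu w,\mathbb A\xi],\ -\hat w\big).
\end{align*}
We abbreviate $\sL_j:=\sL_j(0)$. These two operators involve only the given equilibrium.

\subsection{The Steady-State Operator}
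The first assumption is
\begin{itemize}
\item[(H1)] $\sL_1$ is injective.
\end{itemize}

\begin{lem}\label{lem:steady}
Assume {\rm(H1)}. Then $\sL_1$ is an isomorphism. Near $\mu=0$ there is a locally unique analytic curve $z_\mu\in X^2$, with $z_0=0$, such that $u_\mu=u_0+z_\mu$ is the velocity of an equilibrium at $\lambda_o+\mu$. The maps $\mu\mapsto\sL_j(\mu)$ are analytic in operator norm.
\end{lem}

\begin{proof}
The operator $\sL_1$ is the isomorphism of Lemma \ref{lem:oseen} plus the compact operator $\lambda_oPK$. Being injective, it is an isomorphism.

Since $\lambda_oPB(u_0,u_0)=P\Delta u_0$, the field $u_0+z$ solves the steady fluid equations at $\lambda_o+\mu$ if and only if
\[
\sL_1z+P\big(\mu M_0z+(\lambda_o+\mu)\,z\cdot\nabla z\big)+\frac{\mu}{\lambda_o}P\Delta u_0=0 .
\]
We have $\Delta u_0\in Y$ by \eqref{eq:u0}. By Lemma \ref{lem:prod}, the left-hand side is therefore a continuous polynomial map from $\R\times X^2$ to $\cY$. Its $z$-derivative at the origin is $\sL_1$, so the implicit function theorem gives $z_\mu$. The last equation in \eqref{eq:full} then determines $\chi_\mu$. Finally,
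\[
M_\mu w=M_0w+z_\mu\cdot\nabla w+(w-\hat w)\cdot\nabla z_\mu ,
\]
where $\hat w=0$ if $w\in X^2$. The analyticity of $\sL_j(\mu)$ follows from \eqref{eq:prod}.
\end{proof}

\subsection{Spectral Properties}
The next lemma is the core of the proof. It requires no spectral assumption.

\begin{lem}\label{lem:res}
For every real $s\neq0$, the operator $\sL_2-\ii s:\sD_\C\to\sH_\C$ is Fredholm of index $0$. There are constants $s_0,C>0$ such that
\begin{equation}\label{eq:res}
\|W\|_\sD+|s|\,\|W\|_\sH\le C\|(\sL_2-\ii s)W\|_\sH\qquad\text{for all }W\in\sD_\C,\ |s|\ge s_0 .
\end{equation}
\end{lem}

\begin{proof}
Write $\sL_2=\sO+\sK$, where
\begin{align*}
\sO(w,\xi)&:=\big(Sw-\lambda_o\sP[\partial_1w,0],\ 0\big),\\
\sK(w,\xi)&:=\big(\sP[\lambda_o(Kw-\hat w\cdot\nabla u_0),\mathbb A\xi],\ -\hat w\big).
\end{align*}
The spring appears only in $\sK$.

\emph{Step 1: inversion of $\sO-\ii s$.} On $\xi$ this operator is multiplication by $-\ii s$. By \eqref{eq:S}, on $w$ it is associated with the bounded form
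\[
b(w,\varphi):=(\nabla w,\nabla\varphi)-\lambda_o(\partial_1w,\varphi)-\ii s\langle w,\varphi\rangle,\qquad w,\varphi\in\cV_\C .
\]
Let $\beta=|b(w,w)|$. Since $\nabla w=0$ in $\Omega_0$, the product $(\partial_1w,w)$ is an integral over $\R^3$ and is purely imaginary. The real part of $b(w,w)$ thus gives $\|\nabla w\|_2^2\le\beta$. The imaginary part gives
\[
|s|\,\|w\|_\cH^2\le\beta+\lambda_o\|\nabla w\|_2\|w\|_\cH\le\beta+\frac{\lambda_o^2}{2|s|}\,\beta+\frac{|s|}2\|w\|_\cH^2 .
\]
Hence
\begin{equation}\label{eq:coer}
\|\nabla w\|_2^2+|s|\,\|w\|_\cH^2\le\Big(3+\frac{\lambda_o^2}{|s|}\Big)\,|b(w,w)| .
\end{equation}
By the Lax--Milgram lemma, for each $f\in\cH_\C$ there is exactly one $w\in\cV_\C$ with $b(w,\cdot)=\langle f,\cdot\rangle$. By (S), $w\in Z_\C$. So $\sO-\ii s:\sD_\C\to\sH_\C$ is an isomorphism for all $s\ne0$.

Now let $|s|\ge1$; constants below do not depend on $s$. From \eqref{eq:coer} we get $|s|\,\|W\|_\sH\le C\|(\sO-\ii s)W\|_\sH$. Since $\sO-\ii$ is an isomorphism, we also have
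\[
\|W\|_\sD\le C\|(\sO-\ii)W\|_\sH\le C\big(\|(\sO-\ii s)W\|_\sH+2|s|\,\|W\|_\sH\big).
\]
This proves \eqref{eq:res} with $\sO$ in place of $\sL_2$, for $|s|\ge1$.

\emph{Step 2: the perturbation.} The term of $\sK$ containing $K$ is compact by Lemma \ref{lem:prod}. The other terms depend only on $(\hat w,\xi)\in\R^6$, so they have finite rank. Thus $\sK:\sD\to\sH$ is compact, which proves the first assertion.

Since $u_0\in L^\infty$ and $\nabla u_0\in L^2\cap L^4$, we have $\|\sK W\|_\sH\le C(\|W\|_\sH+\|\nabla w\|_2)$. Moreover, $\|\nabla w\|_2^2=\langle Sw,w\rangle\le C\|W\|_\sD\|W\|_\sH$. Therefore
\[
\|\sK W\|_\sH\le C|s|^{-1/2}\big(\|W\|_\sD+|s|\,\|W\|_\sH\big),\qquad|s|\ge1 .
\]
For large $|s|$ this term is absorbed in the estimate of Step 1, and \eqref{eq:res} follows.
\end{proof}

The second assumption concerns a number $\zeta_0>0$.
\begin{itemize}
\item[(H2)] $\ii\zeta_0$ is an algebraically simple eigenvalue of $\sL_2$: the kernel of $\sL_2-\ii\zeta_0$ is spanned by a vector $\Phi$ that is not in its range. For integers $k\ge2$, $\ii k\zeta_0$ is not an eigenvalue.
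\end{itemize}
Under (H2), Lemma \ref{lem:res} shows that the range of $\sL_2-\ii\zeta_0$ is a closed hyperplane not containing $\Phi$. It is thus the kernel of a bounded linear functional $\ell$ on $\sH_\C$ with $\ell(\Phi)=1$. Since $\sD_\C=\C\Phi\oplus(\sD_\C\cap\ker\ell)$,
\begin{equation}\label{eq:first}
\sL_2-\ii\zeta_0:\ \sD_\C\cap\ker\ell\to\ker\ell\quad\text{is an isomorphism.}
\end{equation}

\subsection{The Time-Periodic Operator}
Every $G\in\sH_\sharp$ has the expansion
\[
G=\sum_{k\ge1}\Re\big(G_k\ee^{-\ii k\tau}\big),\qquad G_k:=\frac1\pi\int_0^{2\pi}G(\tau)\,\ee^{\ii k\tau}\,d\tau\in\sH_\C .
\]

\begin{lem}\label{lem:per}
Let $\zeta_0>0$ and $\sQ:=\zeta_0\partial_\tau+\sL_2:\sD_\sharp\to\sH_\sharp$.
\begin{itemize}
\item[(i)] If none of the numbers $\ii k\zeta_0$, $k\ge1$, is an eigenvalue of $\sL_2$, then $\sQ$ is an isomorphism.
\item[(ii)] Under {\rm(H2)}, $\sQ$ is an isomorphism of $\{W\in\sD_\sharp:\ell(W_1)=0\}$ onto $\{G\in\sH_\sharp:\ell(G_1)=0\}$.
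\end{itemize}
\end{lem}

\begin{proof}
By Parseval's identity, $\sD_\sharp$ and $\sH_\sharp$ are identified with the spaces of sequences for which
\[
\sum_{k\ge1}\big(\|W_k\|_\sD+k\|W_k\|_\sH\big)^2\qquad\text{and}\qquad\sum_{k\ge1}\|G_k\|_\sH^2
\]
are finite, and these sums are equivalent to the squared norms. The equation $\sQ W=G$ means that $(\sL_2-\ii k\zeta_0)W_k=G_k$ for all $k\ge1$. Each of these equations has a bounded solution operator and a unique solution. This follows from Lemma \ref{lem:res}, except for $k=1$ in case (ii), where we use \eqref{eq:first}. By \eqref{eq:res}, the bound $\|W_k\|_\sD+k\|W_k\|_\sH\le C\|G_k\|_\sH$ holds with one constant for all but finitely many $k$, and hence with one constant for all $k$. It remains to square and sum.
\end{proof}

\section{The Bifurcation Result}\label{sec:bif}

\subsection{Reformulation as a Quadratic Equation}
Throughout this section we assume (H1). Let
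\[
E:=X^2\times\sD_\sharp,\qquad F:=\cY\times\sH_\sharp .
\]
For $U=(v,W)=(v,w,\xi)$ and $U'=(v',w',\xi')$ in $E$, put $f=B(v+w,v'+w')$ and define
\begin{align*}
L(\zeta,\mu)U&:=\big(\sL_1(\mu)v,\ \zeta\partial_\tau W+\sL_2(\mu)W\big),\\
N(U,U')&:=\big(P\overline f,\ (\sP[f^\sharp,0],0)\big).
\end{align*}
By Lemma \ref{lem:steady}, $L(\zeta,\mu):E\to F$ is bounded and depends analytically on $(\zeta,\mu)$ for small $|\mu|$.

\begin{lem}\label{lem:N}
The bilinear map $N:E\times E\to F$ is bounded.
\end{lem}

\begin{proof}
Let $\|U\|_E,\|U'\|_E\le1$, and put $a=v+w$, $b=v'+w'$. Then $f=a\cdot\nabla b-\hat w\cdot\nabla b$. We must bound $f$ in $L^2(L^2(\Omega))$ and $\overline f$ in $Y$.

By Lemma \ref{lem:prod} and \eqref{eq:sup}, $a$ is bounded in $L^\infty(L^4)$ and $b$ in $L^2(W^{1,4})$. So $a\cdot\nabla b$ is bounded in $L^2(Y)$ by \eqref{eq:prod}. The term $\hat w\cdot\nabla b$ is bounded in $L^2(L^2)$ by \eqref{eq:sup}. Since $\hat w$ has zero average and $v'$ does not depend on $\tau$, the average of this term is $\overline{\hat w\cdot\nabla w'}$. An integration by parts gives
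\[
\big|\overline{\hat w\cdot\nabla w'}\big|_{-1,2}\le\overline{|\hat w|\,\|w'\|_2}\le C .\qedhere
\]
\end{proof}

By \eqref{eq:ker} and the description of $\ker P$, an element $U\in E$ solves \eqref{eq:mean}--\eqref{eq:osc}, for suitable $r$, $q$ and $\eta$, if and only if
\begin{equation}\label{eq:op}
L(\zeta,\mu)U+(\lambda_o+\mu)N(U,U)=0 .
\end{equation}
The phase shifts $T_\theta(v,W):=(v,W(\cdot+\theta))$ are isometries of $E$ and of $F$. They commute with $L(\zeta,\mu)$, and $N(T_\theta U,T_\theta U')=T_\theta N(U,U')$.

Given $\zeta_0>0$, we write $L_0:=L(\zeta_0,0)$, so that $L_0(v,W)=(\sL_1v,\sQ W)$. A solution of \eqref{eq:op} satisfies $L_0U=(L_0-L(\zeta,\mu))U-\lambda N(U,U)$. Consequently, for small $\delta>0$, every solution obeys
\begin{equation}\label{eq:small}
\|L_0U\|_F\le C\delta\,\|U\|_E\qquad\text{if}\quad\|U\|_E+|\zeta-\zeta_0|+|\mu|<\delta ,
\end{equation}
with $C$ independent of $\delta$.

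\subsection{The Crossing Condition}
Assume (H2), and consider the equation
\[
(\sL_2(\mu)-\nu)(\Phi+\Psi)=0,\qquad \Psi\in\sD_\C\cap\ker\ell,\quad\nu\in\C .
\]
It holds at $(\mu,\Psi,\nu)=(0,0,\ii\zeta_0)$. There the derivative in $(\Psi,\nu)$ is $(\Psi,\nu)\mapsto(\sL_2-\ii\zeta_0)\Psi-\nu\Phi$, which is bijective by \eqref{eq:first}. So $\ii\zeta_0$ continues to an analytic curve $\nu(\mu)$ of eigenvalues of $\sL_2(\mu)$. Differentiating the equation at $\mu=0$ and applying $\ell$, we obtain
\begin{equation}\label{eq:nu}
\nu'(0)=\ell\big(\sL_2'(0)\Phi\big).
\end{equation}
The last assumption is
\begin{itemize}
\item[(H3)] $\Re\,\nu'(0)\ne0$.
\end{itemize}

\begin{rem}
Conditions (H1)--(H3) are the hypotheses of \cite[Theorem 12]{BGG}. Condition (H1$'$) there carries the extra unknown $\eta$, which vanishes when $v$ does. Condition (H2$'$) there is (H2), by Lemma \ref{lem:res} and complex conjugation. The crossing condition is stated there for the family $\sL_2+\mu S_{011}$, where $S_{011}$ is the coefficient of $\mu W$ on the right-hand side of the oscillatory equation. With the signs dictated by \eqref{eq:full}, a few of which are misprinted in the expanded formulas of \cite[Section 6]{BGG}, this coefficient is $-\sL_2'(0)$. Formula \eqref{eq:nu} for that family gives the derivative $-\nu'(0)$, so the condition is again (H3).
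\end{rem}

\subsection{Necessary and Sufficient Conditions}
The necessary condition is now immediate.

\begin{theo}\label{th:nec}
Assume {\rm(H1)}, and let $\zeta_0>0$. If a sequence of nontrivial solutions $(U,\zeta,\mu)$ of \eqref{eq:mean}--\eqref{eq:osc} converges to $(0,\zeta_0,0)$ in $E\times\R^2$, then $\ii k\zeta_0$ is an eigenvalue of $\sL_2$ for some integer $k\ge1$.
\end{theo}

\begin{proof}
Otherwise $L_0$ is an isomorphism, by Lemmas \ref{lem:steady} and \ref{lem:per}(i). Then \eqref{eq:small} forces $U=0$ when $\delta$ is small.
\end{proof}

\begin{rem}\label{rem:nec}
In \cite[Theorem 11]{BGG} the conclusion is stated with $k=1$, which we do not claim in general. The argument given there inverts $\sQ$, and this requires all harmonics to be excluded. Indeed, if $(U(\tau),\zeta,\mu)$ is a solution, so is $(U(k\tau),\zeta/k,\mu)$; thus the hypothesis holds for $\zeta_0/k$ whenever it holds for $\zeta_0$. One does get $k=1$ if no higher multiple of $\ii\zeta_0$ is an eigenvalue.
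\end{rem}

We come to the main result, which is \cite[Theorem 12]{BGG}.

\begin{theo}\label{th:main}
Assume {\rm(H1)--(H3)}, and let $U_*:=\big(0,\Re(\Phi\,\ee^{-\ii\tau})\big)\in E$.
\begin{itemize}
\item[(a)] {\rm Existence.} For $\varepsilon$ in an interval $(-\varepsilon_0,\varepsilon_0)$ there is an analytic family
\[
\big(U(\varepsilon),\zeta(\varepsilon),\mu(\varepsilon)\big)\in\big(X^2\times\sD_\sharp\big)\times\R_+\times\R
\]
of solutions of \eqref{eq:mean}--\eqref{eq:osc}, with
\[
\|U(\varepsilon)-\varepsilon U_*\|_E=O(\varepsilon^2),\qquad\zeta(0)=\zeta_0,\qquad\mu(0)=0 .
\]
For $\varepsilon\neq0$ the solution is nontrivial and has least period $2\pi$ in $\tau$.
\item[(b)] {\rm Uniqueness.} All nontrivial solutions in some neighborhood of $(0,\zeta_0,0)$ in $E\times\R_+\times\R$ are phase shifts of members of this family.
\item[(c)] {\rm Parity.} $\zeta(-\varepsilon)=\zeta(\varepsilon)$ and $\mu(-\varepsilon)=\mu(\varepsilon)$ for $|\varepsilon|<\varepsilon_0$.
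\end{itemize}
\end{theo}

\begin{proof}
For a pair $(v,W)$ in $E$ or in $F$, put $\Lambda(v,W):=\ell(W_1)\in\C$. This map is bounded and real-linear, and
\[
\Lambda U_*=1,\qquad\Lambda T_\theta=\ee^{-\ii\theta}\Lambda,\qquad L_0U_*=0 .
\]
Let $E_0$ and $F_0$ be its kernels in $E$ and $F$. By Lemmas \ref{lem:steady} and \ref{lem:per}(ii),
\begin{equation}\label{eq:iso}
L_0:E_0\to F_0\quad\text{is an isomorphism.}
\end{equation}

(a) For $\varepsilon\ne0$ and $V\in E_0$, the element $U=\varepsilon(U_*+V)$ solves \eqref{eq:op} if and only if
\[
\mathcal G(\varepsilon,V,\zeta,\mu):=L(\zeta,\mu)(U_*+V)+\varepsilon(\lambda_o+\mu)N(U_*+V,U_*+V)=0 .
\]
The map $\mathcal G$ is analytic with values in $F$, and it vanishes at $(0,0,\zeta_0,0)$. Its derivative there with respect to $(V,\zeta,\mu)$ is
\[
(V,\alpha,\beta)\in E_0\times\R^2\ \longmapsto\ L_0V+\Big(0,\ \Re\big[(-\ii\alpha\Phi+\beta\sL_2'(0)\Phi)\,\ee^{-\ii\tau}\big]\Big).
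\]
By \eqref{eq:nu}, $\Lambda$ takes the value $-\ii\alpha+\beta\nu'(0)$ on this element. By (H3), $(\alpha,\beta)\mapsto-\ii\alpha+\beta\nu'(0)$ is a bijection of $\R^2$ onto $\C$. Given a right-hand side in $F$, we therefore find a unique $(\alpha,\beta)$ by applying $\Lambda$, and then a unique $V$ by \eqref{eq:iso}. The derivative is thus bijective.

By the implicit function theorem, the zeros of $\mathcal G$ in a neighborhood $\mathcal U$ of $(0,0,\zeta_0,0)$ form an analytic curve $(\varepsilon,V(\varepsilon),\zeta(\varepsilon),\mu(\varepsilon))$, with $V(0)=0$. Set $U(\varepsilon):=\varepsilon(U_*+V(\varepsilon))$. Since $\Lambda U(\varepsilon)=\varepsilon$, the first harmonic is nonzero for $\varepsilon\ne0$. This proves (a).

(b) Let $(U,\zeta,\mu)$ be a solution with $U\ne0$ and $\|U\|_E+|\zeta-\zeta_0|+|\mu|<\delta$. After a phase shift, $\varepsilon:=\Lambda U$ is real and $0\le\varepsilon\le C\delta$. Then $U-\varepsilon U_*\in E_0$, so \eqref{eq:iso} and \eqref{eq:small} give
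\[
\|U-\varepsilon U_*\|_E\le C\|L_0U\|_F\le C_1\delta\,\|U\|_E .
\]
If $C_1\delta\le\frac12$, it follows that $\|U\|_E\le2\varepsilon\|U_*\|_E$. Hence $\varepsilon>0$, and $V:=U/\varepsilon-U_*\in E_0$ satisfies $\|V\|_E\le2C_1\delta\|U_*\|_E$. For small $\delta$, the point $(\varepsilon,V,\zeta,\mu)$ is therefore a zero of $\mathcal G$ in $\mathcal U$, and so it lies on the curve.

(c) Since $T_\pi U_*=-U_*$ and $T_\pi E_0=E_0$, we have
\[
\mathcal G(-\varepsilon,-T_\pi V,\zeta,\mu)=-T_\pi\,\mathcal G(\varepsilon,V,\zeta,\mu).
\]
So for small $|\varepsilon|$ the point $(-\varepsilon,-T_\pi V(\varepsilon),\zeta(\varepsilon),\mu(\varepsilon))$ is a zero of $\mathcal G$ in $\mathcal U$. It must be the point of the curve with parameter $-\varepsilon$, which proves (c).
\end{proof}

Being even and analytic, $\mu(\varepsilon)$ either vanishes identically or has a fixed sign for small $\varepsilon\neq0$. In the second case the periodic motions occur on only one side of $\lambda_o$.

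\begin{rem}
The matrix $\mathbb A$ entered the proof only through a term of finite rank, and through the equations for $\chi_\mu$ and $\eta$. Both theorems therefore hold for every invertible real matrix $\mathbb A$.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:oseen}}

Let $v\in X$, extended by zero to $\R^3$.

\emph{Step 1: passage to the whole space.} We claim that
\begin{equation}\label{eq:A1}
|(\partial_1v,\varphi)|\le C\|v\|_X\|\nabla\varphi\|_{2,\R^3}\qquad\text{for all }\varphi\in W^{1,2}(\R^3).
\end{equation}
The field $\partial_1v\in L^2(\R^3)$ is solenoidal, and the Helmholtz projection of $\R^3$ does not increase $\|\nabla\varphi\|_{2,\R^3}$. We may thus assume that $\varphi$ is solenoidal and, by density, that it belongs to $C_0^\infty(\R^3)$. By Poincar\'e's formula,
\[
\varphi=\curl a,\qquad a(x):=\int_0^1t\,\varphi(tx)\times x\,dt .
\]
Fix a ball $\mathcal B\supset\Omega_0$ and a function $\theta\in C_0^\infty(\mathcal B)$ equal to $1$ near $\Omega_0$. Replacing $\varphi$ by $\varphi(t\,\cdot)$ multiplies both $\|\varphi\|_{6,\R^3}$ and $\|\nabla\varphi\|_{2,\R^3}$ by $t^{-1/2}$. With Sobolev's inequality, this gives $\|a\|_{1,2,\mathcal B}\le C\|\nabla\varphi\|_{2,\R^3}$. Hence
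\[
\varphi_1:=\curl(\theta a)=\theta\varphi+\nabla\theta\times a
\]
satisfies $\|\varphi_1\|_{1,2}\le C\|\nabla\varphi\|_{2,\R^3}$. Since $\varphi-\varphi_1\in\cC_0$,
\[
|(\partial_1v,\varphi)|\le\|\partial_1v\|_2\|\varphi_1\|_2+|\partial_1v|_{-1,2}\|\nabla(\varphi-\varphi_1)\|_2 ,
\]
and \eqref{eq:A1} follows.

\emph{Step 2: the embedding.} Let $\tilde v(y)$, with $y=(y_1,y')\in\R\times\R^2$, be the unitary Fourier transform of $v$. By \eqref{eq:A1} and Plancherel's theorem,
\begin{equation}\label{eq:A2}
\int_{\R^3}\Big(|y|^2+\frac{y_1^2}{|y|^2}\Big)|\tilde v|^2\,dy\le C\|v\|_X^2 .
\end{equation}
Apply in turn the Sobolev embedding $\dot H^{1/4}(\R)\subset L^4(\R)$, Minkowski's inequality, and the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$. This gives
\[
\|v\|_4^2\le C\big\||\partial_1|^{1/4}v\big\|^2_{L^4_{x'}(L^2_{x_1})}
\le C\big\||\partial_1|^{1/4}v\big\|^2_{L^2_{x_1}(L^4_{x'})}
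\le C\int_{\R^3}|y_1|^{1/2}|y'|\,|\tilde v|^2\,dy .
\]
To justify the computation, first truncate $\tilde v$ to $1/m<|y|<m$. The truncated fields converge to $v$ in $L^6(\R^3)$, and Fatou's lemma applies. By Young's inequality,
\[
|y_1|^{1/2}|y'|\le\Big(\frac{|y_1|}{|y|}\Big)^{1/2}|y|^{3/2}\le\frac{y_1^2}{|y|^2}+|y|^2 .
\]
Thus \eqref{eq:A2} yields $\|v\|_4\le C\|v\|_X$.

\emph{Step 3: the isomorphism.} Let $d_v$ be the continuous extension to $\Dz$ of the real functional $\varphi\mapsto(\partial_1v,\varphi)$ on $\cC_0$. By \eqref{eq:A2} and density,
\[
d_v(\psi)=\int_{\R^3}\ii y_1\,\tilde v\cdot\tilde\psi^{\,*}\,dy,\qquad\psi\in\Dz,
\]
where $*$ denotes complex conjugation and the integral converges absolutely. So $d_v(v)$ is both real and purely imaginary, and hence $d_v(v)=0$.

For real $\kappa\ne0$, define the bounded operator $O_\kappa:X\to(\Dz)'$ by
\[
(O_\kappa v)(\psi):=(\nabla v,\nabla\psi)-\kappa\,d_v(\psi).
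\]
Taking $\psi=v$ gives $\|\nabla v\|_2\le\|O_\kappa v\|$, and then $|\kappa|\,|\partial_1v|_{-1,2}\le2\|O_\kappa v\|$. Thus $O_\kappa$ is injective and has closed range. Suppose that $\psi\in\Dz$ is annihilated by this range. Since $\cC_0\subset X$, we get
\[
(\nabla\psi,\nabla\varphi)+\kappa(\partial_1\psi,\varphi)=0\qquad\text{for all }\varphi\in\cC_0 .
\]
This says that $\psi\in X$ and $O_{-\kappa}\psi=0$, whence $\psi=0$. Therefore $O_\kappa$ is bijective.

Finally, let $f\in\cY$, and let $v\in X$ be the unique solution of $O_{\lambda_o}v=f$. Since $f+\lambda_o\partial_1v\in L^2(\Omega)$, (S) shows that $v\in X^2$, and then $P(-\Delta v-\lambda_o\partial_1v)=f$. The operator in the lemma is thus a bounded bijection of $X^2$ onto $\cY$, and so an isomorphism.\qed

\begin{thebibliography}{99}

\bibitem{AB} Arendt, W., Bu, S., The operator-valued Marcinkiewicz multiplier theorem and maximal regularity, {\it Math. Z.} {\bf 240}, 311--343 (2002)

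\bibitem{Ba} Babenko, K.I., Periodic solutions of a problem of the flow of a viscous fluid around a body, {\it Soviet Math. Dokl.} {\bf 25}, 211--216 (1982)

\bibitem{Bl} Blevins, R.D., {\it Flow-Induced Vibration}, Van Nostrand Reinhold, New York (1990)

\bibitem{BG} Bonheure, D., Galdi, G.P., Global weak solutions to a time-periodic body-liquid interaction problem, arXiv:2309.06602 (2023)

\bibitem{BGG1} Bonheure, D., Galdi, G.P., Gazzola, F., Stability of equilibria and bifurcations for a fluid-solid interaction problem, {\it J. Differential Equations} {\bf 408}, 324--367 (2024)

\bibitem{BGG} Bonheure, D., Galdi, G.P., Gazzola, F., Flow-induced oscillations via Hopf bifurcation in a fluid-solid interaction problem, arXiv:2406.04198 (2024)

\bibitem{Ca} Casanova, J.-J., Existence of time-periodic strong solutions to a fluid-structure system, arXiv:1806.09173 (2018)

\bibitem{CR1} Crandall, M.G., Rabinowitz, P.H., Bifurcation from simple eigenvalues, {\it J. Funct. Anal.} {\bf 8}, 321--340 (1971)

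\bibitem{CR2} Crandall, M.G., Rabinowitz, P.H., The Hopf bifurcation theorem in infinite dimensions, {\it Arch. Ration. Mech. Anal.} {\bf 67}, 53--72 (1977)

\bibitem{Ga07} Galdi, G.P., Further properties of steady-state solutions to the Navier--Stokes problem past a three-dimensional obstacle, {\it J. Math. Phys.} {\bf 48}, 065207 (2007)

\bibitem{Ga11} Galdi, G.P., {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, second edition, Springer, New York (2011)

\bibitem{Ga15} Galdi, G.P., A time-periodic bifurcation theorem and its application to Navier--Stokes flow past an obstacle, arXiv:1507.07903 (2015)

\bibitem{Ga16} Galdi, G.P., On bifurcating time-periodic flow of a Navier--Stokes liquid past a cylinder, {\it Arch. Ration. Mech. Anal.} {\bf 222}, 285--315 (2016)

\bibitem{GK} Galdi, G.P., Kyed, M., Time-periodic solutions to the Navier--Stokes equations, in {\it Handbook of Mathematical Analysis in Mechanics of Viscous Fluids}, 509--578, Springer, Cham (2018)

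\bibitem{Ka} Kawanago, T., The Hopf bifurcation theorem in Hilbert spaces for abstract semilinear equations, arXiv:1803.11446 (2018)

\bibitem{MM} Mazzone, G., Mohebbi, M., On periodic motions of a harmonic oscillator interacting with incompressible fluids, arXiv:2312.08690 (2023)

\bibitem{Sa} Sazonov, L.I., The onset of auto-oscillations in a flow, {\it Siberian Math. J.} {\bf 35}, 1202--1209 (1994)

\bibitem{TT} Takahashi, T., Tucsnak, M., Global strong solutions for the two-dimensional motion of an infinite cylinder in a viscous fluid, {\it J. Math. Fluid Mech.} {\bf 6}, 53--77 (2004)

\bibitem{WG} Williamson, C.H.K., Govardhan, R., Vortex-induced vibrations, {\it Annu. Rev. Fluid Mech.} {\bf 36}, 413--455 (2004)

\bibitem{Ze} Zeidler, E., {\it Nonlinear Functional Analysis and its Applications I: Fixed-Point Theorems}, Springer, New York (1986)

\end{thebibliography}

\end{document}
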